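\documentclass[11pt]{amsart}

\usepackage{a4wide,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gG}{\varGamma}
\newcommand{\gL}{\varLambda}
\newcommand{\gT}{\varTheta}
\newcommand{\gO}{\varOmega}
\newcommand{\gX}{\varXi}
\newcommand{\gP}{\varPhi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cc}{C_{\mathsf c}(\RR^d)}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title[Diffraction of randomly decorated point sets]
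{Diffraction of randomly decorated point sets:\\[1.5mm]
Sharp conditions for almost sure convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Each point of a translation bounded, weighted Dirac comb is replaced by an
independent copy of a random complex measure. The diffraction formula for this
model is shown to hold almost surely along every nested van Hove sequence,
without passing to a subsequence, under a condition of $x\log x$ type that is
weaker than a finite second moment of the cluster mass. The logarithm is sharp.
Along balls or other convex sets, a finite mean and a local second moment
suffice, and for positive clusters both are necessary. The latter result also
holds for stationary random centres.
\end{abstract}

\maketitle

\section{Introduction}

Crystals and quasicrystals are never perfectly ordered. Sites are vacant, atoms
are displaced, and defects extend over many cells. A simple model for all of
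these effects starts from a comb $\omega=\sum_{x\in\gL}w_x\delta_x$ in $\RR^d$
and puts an independent copy $\gO_x$ of a finite random measure $\gO$, the
\emph{cluster}, at each of its points. One expects the result,
$\gX=\sum_x w_x\,\delta_x*\gO_x$, to be self-averaging. Almost every realisation
should have a diffraction measure in the sense of Hof \cite{Hof}, given by
\begin{equation}\label{eq:formula}
  \widehat{\gamma} \;=\; \bigl|\EE\widehat{\gO}\bigr|^2\,\widehat{\gamma_\omega}
  \,+\,\rho\,\Bigl(\EE|\widehat{\gO}|^2-\bigl|\EE\widehat{\gO}\bigr|^2\Bigr)\lambda .
\end{equation}
Here, $\widehat{\gamma_\omega}$ is the diffraction of $\omega$, the number $\rho$
is the sum of the $|w_x|^2$ per unit volume, and $\lambda$ is Lebesgue measure.

Random displacements were treated by Hof \cite{Hof2} and random weights by Baake
and Moody \cite{BM}; see \cite{Kul} for concentration bounds. For general
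clusters, Baake, Birkner and Moody \cite[Thm.~2]{BBM} proved \eqref{eq:formula}
when $\gL$ has finite local complexity, all weights are $1$, and the total
variation $|\gO|(\RR^d)$ has a finite second moment. Their limit is taken along a
suitable \emph{subsequence} of the given van Hove sequence. Under the same moment
condition, they obtained the formula along balls for stationary ergodic centres
\cite[Thm.~4]{BBM}; see \cite{BBG} for complex clusters in that setting.
Recently, Antezana and Scazzola \cite{AS} proved \eqref{eq:formula} along all
balls for translation bounded combs with locally finite support, and showed that
the existence of $\rho$ is a genuine condition. They assume that $|\gO|(\RR^d)$
is \emph{bounded} by a constant, so their theorem does not contain
\cite[Thm.~2]{BBM}.

The goal of this paper is to find out what \eqref{eq:formula} really requires.
Let $m_1\ge m_2\ge\dots$ be the masses that $|\gO|$ gives to the unit cells of
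$\ZZ^d$, in decreasing order, and call $\gO$ \emph{admissible} if
$\EE\sum_j m_j$ and $\EE\sum_j m_j^2$ are finite. For any translation bounded
comb for which $\gamma_\omega$ and $\rho$ exist, we obtain the following.
\begin{itemize}
\item[(i)] If $\gO$ is admissible and $\EE\sum_j m_j^2\log j<\infty$, then
  \eqref{eq:formula} holds almost surely along \emph{every} nested van Hove
  sequence (Sec.~\ref{sec:main}, Theorem~\ref{thm:main} and
  Corollary~\ref{cor:main}). Both conditions follow from
  $\EE(\sum_j m_j)^2<\infty$, which is the assumption of \cite{BBM}.
\item[(ii)] Admissibility alone suffices for sequences that satisfy a weak type
  maximal inequality, in particular for convex sets (again
  Theorem~\ref{thm:main}). For positive weights and clusters, with $\rho>0$,
  admissibility is necessary (Sec.~\ref{sec:sharp}, Theorem~\ref{thm:adm}).
\item[(iii)] Admissibility does not suffice for all van Hove sequences. For
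  clusters of points, the condition in (i) is the weakest possible one in terms
  of the $m_j$ (Theorem~\ref{thm:log}). Among sequences without long thin parts,
  the maximal inequality in (ii) is necessary (Theorem~\ref{thm:weak}).
\item[(iv)] The statements in (ii) have counterparts for stationary random
  centres (Sec.~\ref{sec:random}, Theorem~\ref{thm:random}), which gives the
  sharp form of \cite[Thm.~4]{BBM}.
\end{itemize}

\medskip\noindent
The main new tool is a maximal inequality for superpositions of independent
clusters, Proposition~\ref{prop:log}, which uses no property of the averaging
sets except that they are nested. It replaces the pointwise ergodic theorem,
which can fail for such sets \cite{Em}. We begin by fixing the notation.

\section{Preliminaries on averages and cell norms}\label{sec:prelim}

We use the conventions of \cite{BBM}; see \cite{BF} for background. Measures are
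complex Radon measures on $\RR^d$, with the vague topology. We write
$\widetilde{\xi}$ for the conjugate of the reflection of $\xi$, and
$\widehat{\xi}(k)=\int e^{-2\pi ikx}\dd\xi(x)$ if $\xi$ is finite. The open ball
of radius $r$ around $0$ is $B_r$, and the \emph{cells} are the cubes
$Q_z=z+[0,1)^d$ with $z\in\ZZ^d$. A family of measures $\xi$ is \emph{uniformly
translation bounded} if the numbers $|\xi|(Q_z)$ have a common bound.

Let $\partial^r\!A$ be the set of points within distance $r$ of the boundary of
$A$. By a \emph{van Hove sequence} $\cA=(A_n)$, we always mean a nested one. The
$A_n$ are thus non-empty, bounded, open sets with
$\overline{A_n}\subset A_{n+1}$ and $\bigcup_n A_n=\RR^d$, and
\[
   \vol(\partial^r\!A_n)=o(v_n)\quad\text{for every } r>0,
   \qquad\text{where } v_n:=\vol(A_n).
\]
The \emph{autocorrelation} of $\xi$ along $\cA$ is the vague limit, if it
exists, of
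\[
   \gamma_n^{\xi}\,:=\,\frac{1}{v_n}\;\xi|_{A_n}*\widetilde{\xi|_{A_n}} ,
\]
and its Fourier transform is the \emph{diffraction} of $\xi$.

For fixed $r$, only $o(v_n)$ cells meet $\partial^r\!A_n$. Hence the increasing
sets
\[
   F_n:=\{z\in\ZZ^d\mid Q_z\cap A_n\ne\varnothing\}
\]
have cardinality $v_n\le|F_n|=v_n+o(v_n)$. We say that $\cA$ is of \emph{weak
type} if there is a constant $c_{\cA}$ such that, for all $t>0$ and all
non-negative $f\in\ell^1(\ZZ^d)$,
\begin{equation}\label{eq:weak}
   \bigl|\{u\in\ZZ^d\mid Mf(u)>t\}\bigr|\le\frac{c_{\cA}}{t}\,\|f\|_1,
   \qquad\text{where}\quad
   Mf(u):=\sup_n\frac{1}{|F_n|}\sum_{z\in F_n}f(u+z).
\end{equation}

\begin{remark}\textsc{Sequences of weak type}.\label{rem:convex}
The Vitali covering argument gives \eqref{eq:weak} under Tempelman's condition
$|F_n-F_n|=O(|F_n|)$; see \cite{Tem}, and \cite{Lin} for the more general
tempered sequences. Tempelman's condition holds whenever the $A_n$ are convex.
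Indeed, as $A_1$ contains a ball, one has $F_n-F_n+Q_0\subset c\,(A_n-A_n)$ with
a fixed $c$, while $\vol(A_n-A_n)\le\binom{2d}{d}v_n$ by the Rogers--Shephard
inequality \cite{RS}. \exend
\end{remark}

For a non-negative function $a$ on $\ZZ^d$, put
\[
   N_n(a):=\Bigl(\frac{1}{|F_n|}\sum_{z\in F_n}a(z)^2\Bigr)^{1/2}
   \qquad\text{and}\qquad N(a):=\sup_n N_n(a).
\]
If $a$ is summable, with non-zero values $m_1\ge m_2\ge\dots$ listed with
multiplicity, we also put
\[
   \|a\|_{\log}^2:=\sum_{j}(1+\log j)\,m_j^2 .
\]
The functional $\|a\|_{\log}$ is homogeneous and monotone in $a$; no triangle
inequality will be needed for it. As $(\sum_j m_j)^2\ge\sum_j(2j-1)m_j^2$, we
have
\begin{equation}\label{eq:norms}
   \|a\|_2\,\le\,\|a\|_{\log}\,\le\,\|a\|_1 .
\end{equation}
All these functionals are applied to a measure $\xi$ via its \emph{profile}
$z\mapsto|\xi|(Q_z)$. Thus $\|\xi\|_1=|\xi|(\RR^d)$ and
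$\|\xi\|_2^2=\sum_z|\xi|(Q_z)^2$.

\begin{lemma}\label{lem:cs}
For each $g\in\Cc$, there is a constant $c_g$, common to all translates of $g$,
such that $|\xi*\widetilde{\eta}\,|(|g|)\le c_g\|\xi\|_2\|\eta\|_2$ for finite
measures $\xi,\eta$, and
\[
   \bigl|\gamma_n^{\xi}-\gamma_n^{\eta}\bigr|(|g|)\,\le\,
   c_g\,N_n(\xi-\eta)\bigl(N_n(\xi)+N_n(\eta)\bigr)
\]
for all $n$ and arbitrary measures $\xi,\eta$. In particular, the
$\gamma_n^\xi$ are uniformly translation bounded if $N(\xi)<\infty$.
\end{lemma}

\begin{proof}
Let $D$ be the set of $t\in\ZZ^d$ for which $t+(-1,1)^d$ meets the support of
$g$. Its size is bounded in terms of the diameter of that support. By the
Cauchy--Schwarz inequality,
\[
   |\xi*\widetilde{\eta}\,|(|g|)\le\|g\|_\infty\sum_{t\in D}\sum_{z}
   |\xi|(Q_{z+t})\,|\eta|(Q_z)\le\|g\|_\infty|D|\,\|\xi\|_2\|\eta\|_2 .
\]
For the second claim, apply this to the restrictions to $A_n$, using
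$\xi*\widetilde{\xi}-\eta*\widetilde{\eta}
=(\xi-\eta)*\widetilde{\xi}+\eta*(\widetilde{\xi}-\widetilde{\eta})$,
and multiply the constant by $\sup_n|F_n|/v_n$. The last claim is the case
$\eta=0$.
\end{proof}

\section{Maximal inequalities on the lattice}

In view of Lemma~\ref{lem:cs}, we need to control $N$ for random fields on
$\ZZ^d$. For sequences of weak type, Calder\'on's transference argument
\cite{Cal} does this.

\begin{lemma}\label{lem:transfer}
If $\cA$ is of weak type and $X$ is a stationary, non-negative random field on
$\ZZ^d$, then $\EE N(X)\le 2\bigl(c_{\cA}\,\EE X(0)^2\bigr)^{1/2}$.
\end{lemma}

\begin{proof}
Fix $m$ and a cube $D\subset\ZZ^d$. Applying \eqref{eq:weak} to
$X^2\mathbf{1}_{D+F_m}$ and taking expectations gives
\[
   |D|\;\PP\Bigl(\,\sup_{n\le m}N_n(X)>t\Bigr)\,\le\,
   c_{\cA}\,t^{-2}\,|D+F_m|\;\EE X(0)^2 .
\]
Let first $D$ and then $m$ grow, so that
$\PP(N(X)>t)\le\min\{1,c_{\cA}t^{-2}\EE X(0)^2\}$, and integrate over $t$.
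\end{proof}

For general $\cA$, we exploit independence instead. Nesting alone implies
\eqref{eq:weak} when $f$ lives on a single site. Adding up such estimates costs
a logarithm, as is familiar from the work of Stein and Weiss \cite{SW} and of
Kalton \cite{Kal} on weak $L^1$. The next result shows that nothing more is
lost, although $X^2$ also contains products of different clusters.

\begin{prop}\label{prop:log}
Let $(a_u)_{u\in\ZZ^d}$ be independent copies of a random, non-negative
$a\in\ell^1(\ZZ^d)$, and let $X(z)=\sum_u a_u(z-u)$. For any increasing family of
finite, non-empty sets $F_n\subset\ZZ^d$ and any $t>0$ with $t\ge\EE\|a\|_1$,
one has
\[
   \PP\bigl(N(X)>5t\bigr)\,\le\,\frac{100}{t^2}\;\EE\|a\|_{\log}^2 .
\]
Consequently,
$\EE N(X)\le 5\,\EE\|a\|_1+100\,\bigl(\EE\|a\|_{\log}^2\bigr)^{1/2}$.
\end{prop}

\begin{proof}
The second claim follows from the first by integration. For the first, scaling
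allows us to take $t=1$, so that $\EE\|a\|_1\le1$. We may also assume
$\beta:=\EE\|a\|_{\log}^2\le1$. For $k\ge0$, let $G_k$ be the largest $F_n$ with
at most $2^k$ elements, or $\varnothing$ if there is none. With
$\|f\|_{(k)}^2:=2^{-k}\sum_{z\in G_k}f(z)^2$, we have
\begin{equation}\label{eq:dyadic}
   N(X)\,\le\,\sqrt2\,\sup_{k\ge0}\|X\|_{(k)} .
\end{equation}

Let $a$ take its non-zero values $m_1\ge m_2\ge\dots$ at the sites
$z_1,z_2,\dots$, where ties are broken by a fixed enumeration of $\ZZ^d$. At
level $k$, we call the index $j$
\begin{itemize}
\item \emph{large} if $m_j^2>2^k$,
\item \emph{small} if $j\le2^k$ and $j^2m_j^2\le2^k$,
\item \emph{intermediate} otherwise.
\end{itemize}
This splits $a$ as $a^{\mathsf L,k}+a^{\mathsf S,k}+a^{\mathsf I,k}$. Doing the
same to each $a_u$ gives $X=X^{\mathsf L,k}+X^{\mathsf S,k}+X^{\mathsf I,k}$.

\smallskip
\emph{Large indices.} By nesting, $G(m):=\bigcup\{G_k\mid 2^k<m^2\}$ has at most
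$m^2$ elements. If, for some $k$, the field $X^{\mathsf L,k}$ does not vanish on
$G_k$, then some $a_u$ has an index $j$ with $u+z_j\in G(m_j)$. The probability
of this event is at most
\begin{equation}\label{eq:large}
   \sum_u\EE\sum_j\mathbf{1}_{G(m_j)}(u+z_j)
   \,=\,\EE\sum_j|G(m_j)|\,\le\,\beta .
\end{equation}

\emph{Intermediate indices.} If $j$ is intermediate at level $k$, then $2^k<j$
or $m_j^2\le2^k<j^2m_j^2$. This happens for at most
$2+3\log_2j\le5(1+\log j)$ levels. By independence,
$\Var X^{\mathsf I,k}(z)\le\EE\|a^{\mathsf I,k}\|_2^2$ for every $z$. Markov's
inequality thus yields
\begin{equation}\label{eq:inter}
   \sum_k\PP\bigl(\|X^{\mathsf I,k}-\EE X^{\mathsf I,k}\|_{(k)}>1\bigr)
   \,\le\,\sum_k\EE\|a^{\mathsf I,k}\|_2^2\,\le\,5\beta .
\end{equation}

\emph{Small indices.} Fix $k$, and write $s=a^{\mathsf S,k}$ and
$s_u=a_u^{\mathsf S,k}$. Note that $\|s\|_1$ is a bounded random variable. The
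vectors $\xi_u\in\ell^2(G_k)$ given by $\xi_u(z)=s_u(z-u)-\EE s(z-u)$ are
independent and centred. For finite $U\subset\ZZ^d$, let
$Z=\|\sum_{u\in U}\xi_u\|^2$. Then $\EE Z\le2^k\,\EE\|s\|_2^2\le2^k$. The
variables $\langle\xi_u,\xi_v\rangle$ that belong to different sets $\{u,v\}$
are uncorrelated, so
\[
   \Var Z\,\le\,\sum_{u\in U}\EE\|\xi_u\|^4
   +2\sum_{\substack{u,v\in U\\ u\ne v}}\EE\langle\xi_u,\xi_v\rangle^2 .
\]
By the inequalities of Minkowski and Jensen, the first sum is at most
\[
   16\;\EE\sum_u\Bigl(\sum_{z\in G_k}s(z-u)^2\Bigr)^{2}
   \,\le\,16\cdot2^k\,\EE\|s\|_2^4 .
\]
For the second, put $K_u(z,z')=\EE\,\xi_u(z)\xi_u(z')$. The Cauchy--Schwarz
inequality gives $\sum_u|K_u(z,z')|\le\EE\|s\|_2^2\le1$. Moreover,
$\sum_{z'}\sum_u|K_u(z,z')|\le\EE\|s\|_1^2+(\EE\|s\|_1)^2$. Hence
\[
   \sum_{\substack{u,v\in U\\ u\ne v}}\EE\langle\xi_u,\xi_v\rangle^2
   \,\le\sum_{z,z'\in G_k}\Bigl(\sum_{u\in U}K_u(z,z')\Bigr)^2
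   \,\le\,2\cdot2^k\,\EE\|s\|_1^2 .
\]
We apply Chebyshev's inequality and let $U$ increase to $\ZZ^d$. As
$\sum_u\xi_u$ converges almost surely, Fatou's lemma gives
\[
   \PP\bigl(\|X^{\mathsf S,k}-\EE X^{\mathsf S,k}\|_{(k)}^2>2\bigr)\,\le\,
   2^{-k}\,\EE\bigl(16\,\|a^{\mathsf S,k}\|_2^4+4\,\|a^{\mathsf S,k}\|_1^2\bigr).
\]
Each of the two conditions on a small index makes one of these terms summable.
First,
\[
   \sum_k2^{-k}\|a^{\mathsf S,k}\|_2^4
   \,\le\,\|a\|_2^2\sum_jm_j^2\sum_{k:\,2^k\ge j^2m_j^2}2^{-k}
   \,\le\,\|a\|_2^2\sum_j\frac{2}{j^2}\,\le\,4\,\|a\|_2^2 .
\]
Second, Cauchy--Schwarz gives
$\|a^{\mathsf S,k}\|_1^2\le2\cdot2^{k/2}\sum_{j\le2^k}j^{1/2}m_j^2$, whence
\[
   \sum_k2^{-k}\|a^{\mathsf S,k}\|_1^2
   \,\le\,2\sum_jj^{1/2}m_j^2\sum_{k:\,2^k\ge j}2^{-k/2}\,\le\,7\,\|a\|_2^2 .
\]
Together, these estimates show that
\begin{equation}\label{eq:small}
   \sum_k\PP\bigl(\|X^{\mathsf S,k}-\EE X^{\mathsf S,k}\|_{(k)}>\sqrt2\,\bigr)
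   \,\le\,92\,\beta .
\end{equation}

Finally, $0\le\EE X^{\mathsf S,k}(z)+\EE X^{\mathsf I,k}(z)\le\EE\|a\|_1\le1$.
By \eqref{eq:large}--\eqref{eq:small}, outside an event of probability at most
$98\beta$, we have $\|X\|_{(k)}\le2+\sqrt2$ for all $k$. Then $N(X)<5$ by
\eqref{eq:dyadic}.
\end{proof}

\section{Fixed centres: The diffraction formula}\label{sec:main}

Let $\gL$ be a countable family of points in $\RR^d$, with complex weights $w_x$.
It need not be locally finite, and points may be repeated, in which case each
copy counts separately. We assume that $\omega=\sum_{x\in\gL}w_x\delta_x$ is a
\emph{translation bounded comb}, meaning that
\[
   0<\kappa:=\sup_{z}\sum_{x\in\gL\cap Q_z}|w_x|<\infty,
   \qquad\text{and we set}\qquad
   \rho_n:=\frac{1}{v_n}\sum_{x\in\gL\cap A_n}|w_x|^2 .
\]
The $\rho_n$ are bounded, and $N(\omega)\le\kappa$. Let $(\gO_x)_{x\in\gL}$ be
independent copies of a finite, complex random measure $\gO$ that is admissible,
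\begin{equation}\label{eq:adm}
   \EE\|\gO\|_1<\infty\qquad\text{and}\qquad\EE\|\gO\|_2^2<\infty .
\end{equation}
Consider
\[
   \gX:=\sum_{x\in\gL}w_x\,\delta_x*\gO_x\qquad\text{and}\qquad
   \gX^+:=\sum_{x\in\gL}|w_x|\,\delta_x*|\gO_x| .
\]
For $x\in Q_u$, the set $Q_z-x$ is covered by the cells $Q_{z-u-e}$ with
$e\in\{0,1\}^d$. Therefore,
\begin{equation}\label{eq:cover}
   \gX^+(Q_z)\,\le\sum_{e\in\{0,1\}^d}\,\sum_{u\in\ZZ^d}\,
   \sum_{x\in\gL\cap Q_u}|w_x|\,|\gO_x|(Q_{z-u-e}),
\end{equation}
which has expectation at most $2^d\kappa\,\EE\|\gO\|_1$. So $\gX$ is almost
surely a well-defined measure, with $|\gX|\le\gX^+$.

The mean $\mu:=\EE\gO$ is a finite measure. By Lemma~\ref{lem:cs},
$\sigma:=\EE(\gO*\widetilde{\gO})$ is translation bounded, though it need not be
finite. We shall compare $\gamma_n^{\gX}$ with the deterministic measures
\begin{equation}\label{eq:Gamma}
   \gG_n\,:=\,\mu*\widetilde{\mu}*\gamma_n^{\omega}
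   +\rho_n\,(\sigma-\mu*\widetilde{\mu}),
\end{equation}
which are uniformly translation bounded.

The profile of $\gX$ is not stationary in general. A random choice of one centre
per cell, together with convexity, nevertheless reduces matters to the previous
section.

\begin{prop}\label{prop:max}
There is a constant $c$, independent of the law of $\gO$, such that
\[
   \sup_n\EE N_n(\gX)^2\le c\,\bigl((\EE\|\gO\|_1)^2+\EE\|\gO\|_2^2\bigr)
   \quad\text{and}\quad
   \EE N(\gX)\le c\,\bigl(\EE\|\gO\|_1+(\EE\|\gO\|_{\log}^2)^{1/2}\bigr).
\]
If $\cA$ is of weak type, the second estimate holds with $\|\gO\|_2$ in place of
$\|\gO\|_{\log}$.
\end{prop}

\begin{proof}
Let $\cF$ be the $\sigma$-algebra generated by the clusters. Independently of
$\cF$ and for each $u\in\ZZ^d$ independently, select at most one point of
$\gL\cap Q_u$, where $x$ is selected with probability $|w_x|/\kappa$. Let $a_u$
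be the profile of the cluster of the selected point. If no point is selected,
let $a_u$ be the profile of a fresh copy of $\gO$. The $a_u$ are then independent
copies of the profile of $\gO$, and
\[
   \sum_{x\in\gL\cap Q_u}|w_x|\,|\gO_x|(Q_y)\,\le\,
   \kappa\,\EE\bigl(a_u(y)\mid\cF\bigr)\qquad\text{for all }y\in\ZZ^d .
\]
With the stationary field $X(z)=\sum_ua_u(z-u)$, Eq.~\eqref{eq:cover} gives
\[
   |\gX|(Q_z)\,\le\,\kappa\sum_{e\in\{0,1\}^d}\EE\bigl(X(z-e)\mid\cF\bigr).
\]
The functionals $N_n$ and $N$ are monotone and convex, so Jensen's inequality
implies
\[
   \EE N_n(\gX)^2\le(2^d\kappa)^2\,\EE X(0)^2
   \qquad\text{and}\qquad \EE N(\gX)\le2^d\kappa\,\EE N(X).
\]
Since $X(0)$ is a sum of independent terms,
$\EE X(0)^2\le(\EE\|\gO\|_1)^2+\EE\|\gO\|_2^2$. The claims now follow from
Proposition~\ref{prop:log} and Lemma~\ref{lem:transfer}.
\end{proof}

It remains to treat a dense class of clusters. For balls and locally finite
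$\gL$, the next lemma is essentially contained in \cite{AS}. We interpolate
along geometrically growing volumes, as in Etemadi's proof of the strong law
\cite{Ete}.

\begin{lemma}\label{lem:bounded}
Suppose that $\gO$ is carried by $B_R$ and that $\|\gO\|_1\le R$, for a constant
$R$. For every $g\in\Cc$, the differences $\gamma_n^{\gX}(g)-\gG_n(g)$ are bounded
by a constant and almost surely tend to $0$.
\end{lemma}

\begin{proof}
All constants and error terms in this proof are deterministic. By
\eqref{eq:cover}, the profile of $\gX^+$ is bounded, which gives the first claim
via Lemma~\ref{lem:cs}. Let
\[
   \gT_n:=\sum_{x\in\gL\cap A_n}w_x\,\delta_x*\gO_x
   \qquad\text{and}\qquad S_n:=(\gT_n*\widetilde{\gT_n})(g).
\]
The measure $\gX|_{A_n}-\gT_n$ is carried by $\partial^R\!A_n$, and its total
variation is dominated by $\gX^+$. Thus $\|\gX|_{A_n}-\gT_n\|_2^2=o(v_n)$, and
Lemma~\ref{lem:cs} gives $\gamma_n^{\gX}(g)=S_n/v_n+o(1)$. Now,
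\[
   S_n=\sum_{x,y\in\gL\cap A_n}w_x\overline{w_y}\,h_{x,y}
   \qquad\text{with}\quad
   h_{x,y}=(\delta_{x-y}*\gO_x*\widetilde{\gO_y})(g).
\]
Separating the terms with $x=y$ and using independence for the others, we find
\begin{equation}\label{eq:mean}
   \EE S_n=v_n\,\gG_n(g).
\end{equation}

The $h_{x,y}$ are uniformly bounded, and vanish once $|x-y|$ exceeds a constant.
Grouping the terms according to the cell of $x$ writes $S_n$ as a sum of $|F_n|$
uniformly bounded variables with a fixed range of dependence. So
$\Var S_n=O(v_n)$. For the same reason, $|S_n-S_m|$ is at most a constant times
the number of cells that meet $A_n\triangle A_m$. Such a cell lies inside this
set or meets $\partial A_n\cup\partial A_m$, whence
\begin{equation}\label{eq:interp}
   |S_n-S_m|\,\le\,c\,|v_n-v_m|+o(v_n)+o(v_m).
\end{equation}
Given $\varepsilon>0$, pick one index $n_k$ from each non-empty set
$\{n\mid(1+\varepsilon)^k\le v_n<(1+\varepsilon)^{k+1}\}$ with $k\ge0$. As
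$\sum_k1/v_{n_k}<\infty$, Chebyshev's inequality and the Borel--Cantelli lemma
give $(S_{n_k}-\EE S_{n_k})/v_{n_k}\to0$ almost surely. By \eqref{eq:interp},
which also holds for the expectations,
$\limsup_n|S_n-\EE S_n|/v_n\le2c\varepsilon$ almost surely. Now let
$\varepsilon\to0$ along a sequence.
\end{proof}

For $R\in\NN$, we truncate a general cluster by
\begin{equation}\label{eq:trunc}
   \gO':=\mathbf{1}_{\{\|\gO\|_1\le R\}}\,\gO|_{B_R}
   \qquad\text{and}\qquad\gO'':=\gO-\gO',
\end{equation}
and mark the objects built from these two clusters with one or two primes. We
are ready for the main result. It does not assume that $\gamma_n^\omega$ or
$\rho_n$ converges.

\begin{theorem}\label{thm:main}
Let $\omega$ be a translation bounded comb, $\gO$ an admissible cluster and $\cA$
a van Hove sequence. Then $\EE|\gamma_n^{\gX}(g)-\gG_n(g)|\to0$ for every
$g\in\Cc$. Suppose further that at least one of the following conditions holds.
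\begin{itemize}
\item[\rm (L)] $\EE\|\gO\|_{\log}^2<\infty$.
\item[\rm (W)] $\cA$ is of weak type.
\end{itemize}
Then, almost surely, the measures $\gamma_n^{\gX}$ are uniformly translation
bounded and
\[
   \gamma_n^{\gX}-\gG_n\;\xrightarrow{\,n\to\infty\,}\;0
\]
in the vague topology, along the entire sequence $\cA$.
\end{theorem}

\begin{proof}
We have $|\gO''|\le|\gO|$, and $\|\gO''\|_1\to0$ pointwise as $R\to\infty$. By
\eqref{eq:norms} and dominated convergence, $\EE\|\gO''\|_1$ and
$\EE\|\gO''\|_2^2$ tend to $0$. Under (L), so does $\EE\|\gO''\|_{\log}^2$. Fix
$g\in\Cc$. Since $\|\mu-\mu'\|_1\le\EE\|\gO''\|_1$ and
$|\sigma(g)-\sigma'(g)|\le2c_g\,\EE(\|\gO''\|_2\|\gO\|_2)$, while the $\rho_n$
are bounded and the $\gamma_n^\omega$ uniformly translation bounded, we obtain
\begin{equation}\label{eq:epsR}
   \varepsilon_R:=\sup_n|\gG_n(g)-\gG'_n(g)|\;\xrightarrow{\,R\to\infty\,}\;0 .
\end{equation}
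Lemma~\ref{lem:cs} gives
\begin{equation}\label{eq:three}
   |\gamma_n^{\gX}(g)-\gG_n(g)|\,\le\,|\gamma_n^{\gX'}(g)-\gG'_n(g)|
   +c_g\,N_n(\gX'')\bigl(2N_n(\gX)+N_n(\gX'')\bigr)+\varepsilon_R .
\end{equation}
For fixed $R$, the first term on the right tends to $0$ almost surely and in
mean, by Lemma~\ref{lem:bounded}. The expectation of the second tends to $0$ as
$R\to\infty$, uniformly in $n$, by Cauchy--Schwarz and the first estimate of
Proposition~\ref{prop:max}. This proves convergence in mean.

Under (L) or (W), Proposition~\ref{prop:max} shows that $N(\gX)<\infty$ almost
surely, which gives uniform translation boundedness, and that
$\EE N(\gX'')\to0$ as $R\to\infty$. By \eqref{eq:three}, almost surely,
\[
   \limsup_{n\to\infty}|\gamma_n^{\gX}(g)-\gG_n(g)|\,\le\,
   c_g\,N(\gX'')\bigl(2N(\gX)+N(\gX'')\bigr)+\varepsilon_R
\]
for all $R$. The right hand side tends to $0$ in probability, so the left hand
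side vanishes almost surely. For uniformly translation bounded measures, vague
convergence can be tested on a fixed countable set of functions $g$, and the
proof is complete.
\end{proof}

\begin{coro}\label{cor:main}
In the setting of Theorem~$\ref{thm:main}$, assume {\rm (L)} or {\rm (W)}, and
suppose that $\gamma_n^\omega\to\gamma_\omega$ and $\rho_n\to\rho$. Then, almost
surely, $\gX$ has the autocorrelation
\[
   \gamma\,=\,\mu*\widetilde{\mu}*\gamma_\omega+\rho\,(\sigma-\mu*\widetilde{\mu})
\]
along $\cA$, and the finite volume intensities
$v_n^{-1}\bigl|\widehat{\gX|_{A_n}}\bigr|^2\lambda$ converge to the measure
$\widehat{\gamma}$ of \eqref{eq:formula}, both vaguely and as tempered
distributions.
\end{coro}

\begin{proof}
The functions $s\mapsto\gamma_n^\omega(g(\cdot+s))$ converge pointwise and
boundedly, and $\mu*\widetilde{\mu}$ is finite. Hence $\gG_n\to\gamma$, and so
$\gamma_n^{\gX}\to\gamma$. As in \cite{AS}, uniform translation boundedness turns
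this into convergence of tempered distributions. The Fourier transforms then
converge in the same sense, and also vaguely because they are positive measures.

By Lemma~\ref{lem:cs}, $\EE|\gO*\widetilde{\gO}|$ is translation bounded.
Fubini's theorem thus gives
$\sigma(\widehat{\varphi})=\int\varphi\;\EE|\widehat{\gO}|^2\dd\lambda$ for
non-negative Schwartz functions $\varphi$. So $\EE|\widehat{\gO}|^2$ is locally
integrable and is the density of $\widehat{\sigma}$. The other terms of
\eqref{eq:formula} come from the convolution theorem \cite[Sec.~4]{BF}.
\end{proof}

\begin{remark}\textsc{Comparison with earlier results}.
By \eqref{eq:norms}, the condition $\EE\|\gO\|_1^2<\infty$ implies both
admissibility and (L). So \cite[Thm.~2]{BBM} holds without a subsequence and
without finite local complexity, as long as the point set is translation bounded
and has an autocorrelation and a density.

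The proofs above apply verbatim to the family of all balls $B_r$ with real
$r\ge1$, because there are only countably many different sets $F_r$. The
diffraction formula of \cite[Thm.~1.6]{AS} therefore extends from bounded to
admissible clusters. So does the existence criterion of \cite{AS}. Indeed, if
$\gO$ is not almost surely constant, then $\sigma\ne\mu*\widetilde{\mu}$, and if
$\gamma_\omega$ exists, \eqref{eq:Gamma} converges precisely when $\rho_n$
does. \exend
\end{remark}

\section{Fixed centres: Sharpness of the assumptions}\label{sec:sharp}

We now go through the assumptions in turn, starting with \eqref{eq:adm}. When
weights, clusters and test function are positive, $\gamma_n^{\gX}(g)$ is defined
in $[0,\infty]$ without any moment condition.

\begin{theorem}\label{thm:adm}
Let $\cA$ be a van Hove sequence and $\omega$ a translation bounded comb with
positive weights and $\rho_*:=\liminf_n\rho_n>0$. Let $\gO$ be a finite, positive
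random measure that is not admissible. If $g\in\Cc$ satisfies
$g\ge\mathbf{1}_{[-1,1]^d}$, then $\gamma_n^{\gX}(g)\to\infty$ almost surely. In
particular, $\gX$ has no autocorrelation along any subsequence of $\cA$.
\end{theorem}

\begin{proof}
We use the truncation \eqref{eq:trunc}. As $\gX\ge\gX'$,
Lemma~\ref{lem:bounded} shows that
$\liminf_n\gamma_n^{\gX}(g)\ge\liminf_n\gG'_n(g)$ almost surely, for all $R$.
Note that $(\xi*\widetilde{\xi}\,)(g)\ge\|\xi\|_2^2$ for positive $\xi$. Since
$\gamma_n^\omega\ge\rho_n\delta_0$, we get
\[
   \gG'_n(g)\,\ge\,\rho_n\,\sigma'(g)\,\ge\,\rho_n\,\EE\|\gO'\|_2^2 .
\]
Moreover, $\gT'_n$ is carried by a fixed set of $v_n+o(v_n)$ cells, and its
expected mass is $\omega(A_n)\,\EE\|\gO'\|_1\ge\rho_nv_n\EE\|\gO'\|_1/\kappa$. By
\eqref{eq:mean} and Cauchy--Schwarz,
\[
   \gG'_n(g)\,\ge\,\frac{\EE\|\gT'_n\|_2^2}{v_n}\,\ge\,
   \bigl(1-o(1)\bigr)\bigl(\rho_n\,\EE\|\gO'\|_1/\kappa\bigr)^2 .
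\]
As $R\to\infty$, at least one of $\EE\|\gO'\|_2^2$ and $\EE\|\gO'\|_1$ tends to
infinity, by monotone convergence.
\end{proof}

Convergence in mean holds for all admissible clusters and all van Hove
sequences, and one might hope for the same almost surely. This is false. For
clusters of points, \emph{every} law of the occupation numbers that violates (L)
leads to a counterexample.

\begin{theorem}\label{thm:log}
Let $m_1\ge\dots\ge m_J$ be a random finite sequence of positive integers with
\[
   \EE\sum_jm_j^2<\infty\qquad\text{and}\qquad\EE\sum_jm_j^2\log j=\infty .
\]
Then there are distinct sites $z_1,\dots,z_J\in\ZZ^d$, determined by the $m_j$,
and a deterministic van Hove sequence $\cA$ with the following property. For
$\omega=\delta_{\ZZ^d}$ and the admissible cluster $\gO=\sum_jm_j\delta_{z_j}$,
the measure $\gX$ almost surely has no autocorrelation along $\cA$.
\end{theorem}

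\begin{proof}
We first arrange the atoms so that the $j$-th one has about $m_j^2$ sites to
itself. Put $b=2^d$. Distributing the binary digits of an integer cyclically over
$d$ coordinates defines a bijection $\pi\colon\NN_0\to\NN_0^d$, which maps each
block $[ib^k,(i+1)b^k)$ onto a dyadic cube of side $2^k$. Let $p_j$ be the
largest power of $b$ with $p_j\le m_j^2$, and set
\[
   z_j=\pi(p_1+\dots+p_{j-1}),\qquad W=\sum_jp_j,\qquad
   W_k=\sum_{j:\,p_j\le b^k}p_j .
\]
Lay down consecutive intervals of lengths $p_1,p_2,\dots$, starting from $0$.
Each begins at a multiple of its own length. Those with $p_j\le b^k$ fill an
interval of length $W_k$ that begins at a multiple of $b^k$, and none of them
straddles such a multiple. Hence at least $\lfloor W_k/b^k\rfloor$ dyadic cubes
$D$ of side $2^k$ satisfy $\sum_{z_j\in D}m_j^2\ge b^k$.

For $k\ge0$, let $H_k=\{0,\dots,2^{k+1}-1\}^d$ and
\[
   V_k(\gO):=\Bigl\{x\in\ZZ^d\;\Big|\sum_{j:\,x+z_j\in H_k}m_j^2\ge b^k\Bigr\}.
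\]
If one of the cubes $D$ has lowest corner $y$, then $V_k(\gO)$ contains
$-y+\{0,\dots,2^k-1\}^d$, and these sets are disjoint for different $D$. So
$|V_k(\gO)|\ge W_k-b^k$. Summing over all $k$ with $b^k\le W$, and using
$W\ge jp_j$, we find
\[
   \sum_k|V_k(\gO)|\,\ge\,\sum_jp_j\log_b\frac{W}{p_j}-2W
   \,\ge\,\frac1b\sum_jm_j^2\log_bj-2\sum_jm_j^2 .
\]
Thus $\sum_k\EE|V_k(\gO)|=\infty$. Each term is finite, because
$|V_k(\gO)|\le b\sum_jm_j^2$ by double counting.

Choose finite sets $U_k\subset\ZZ^d$ with
$\sum_{x\in U_k}\PP(x\in V_k(\gO))\ge\frac12\EE|V_k(\gO)|$, and then
$t_k\in\ZZ^d$ such that the sets $t_k+U_k$ are pairwise disjoint. The events
$\{x\in V_k(\gO_{t_k+x})\}$, with $k\ge0$ and $x\in U_k$, are independent, and
their probabilities have infinite sum. By the second Borel--Cantelli lemma, there
are almost surely infinitely many $k$ for which some centre $y$ satisfies
\begin{equation}\label{eq:hit}
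   \sum_{z\in t_k+H_k}(\delta_y*\gO_y)(\{z\})^2\,\ge\,b^k .
\end{equation}

For $n\ge1$, define
\[
   A_n:=(-2^n,2^n)^d\,\cup\,\bigcup_{k=0}^n\bigl(t_k+(-n,2^{k+1}+n)^d\bigr).
\]
These sets are nested and exhaust $\RR^d$. We have $b^n\le v_n\le c\,b^n$ for a
constant $c$, and $\vol(\partial^r\!A_n)=O(n\,2^{(d-1)n})$. So $\cA$ is a van
Hove sequence, and $t_n+H_n\subset A_n$.

All measures involved live on $\ZZ^d$, so evaluation at $\{0\}$ is given by a
test function. Since $\gamma_n^\omega\to\delta_{\ZZ^d}$ and $\rho_n\to1$, the
limits $\eta=\lim_n\gG_n(\{0\})$ and $\eta_R=\lim_n\gG'_n(\{0\})$ exist, and
$\eta_R\to\eta$ by \eqref{eq:epsR}. If \eqref{eq:hit} holds with $b^k>R^2$, then
$\gO'_y=0$, so that $\gX\ge\gX'+\delta_y*\gO_y$ and
\[
   \gamma_k^{\gX}(\{0\})=\frac{1}{v_k}\sum_{z\in A_k\cap\ZZ^d}\gX(\{z\})^2
   \,\ge\,\gamma_k^{\gX'}(\{0\})+\frac1c .
\]
With Lemma~\ref{lem:bounded} and $R\to\infty$, we obtain
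$\limsup_n\gamma_n^{\gX}(\{0\})\ge\eta+1/c$ almost surely. On the other hand,
convergence in mean from Theorem~\ref{thm:main} provides a subsequence along
which $\gamma_n^{\gX}(\{0\})\to\eta$ almost surely. Hence there is no limit.
\end{proof}

\begin{example}\textsc{Rods of random length}.
Let $d=1$, $\omega=\delta_{\ZZ}$ and $\gO=\delta_0+\dots+\delta_{J-1}$ with a
random $J\in\NN$. This is the cluster of the last proof when all $m_j$ equal $1$.
Here, \eqref{eq:formula} reads
\[
   \widehat{\gamma}\,=\,(\EE J)^2\,\delta_{\ZZ}
   +\frac{1-|\EE\,e^{-2\pi ikJ}|^2}{4\sin^2(\pi k)}\,\lambda .
\]
By Theorems~\ref{thm:main}--\ref{thm:log}, the diffraction exists almost surely
\begin{itemize}
\item along the intervals $(-n,n)$ if and only if $\EE J<\infty$,
\item along each van Hove sequence if and only if $\EE(J\log J)<\infty$.
\end{itemize}
For comparison, \cite[Thm.~2]{BBM} needs $\EE J^2<\infty$ and gives a
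subsequence, while \cite{AS} needs $J$ to be bounded. When $\EE J<\infty=\EE J^2$,
Fatou's lemma shows that the density of the diffuse part tends to infinity at
each Bragg peak. Under the earlier assumptions, the diffuse term of
\eqref{eq:formula} always has a bounded density. \exend
\end{example}

Next, we turn to (W). Call $\cA$ \emph{thick} if there are $r,r'>0$ such that,
for all $n$, each point of $A_n$ is within distance $r'$ of the centre of a ball
of radius $r$ inside $A_n$. Balls and cubes are thick, as is the sequence just
constructed. The following converse is in the spirit of the continuity
principles of Stein \cite{Stein} and Sawyer \cite{Saw}.

\begin{theorem}\label{thm:weak}
For a thick van Hove sequence $\cA$, the following are equivalent.
\begin{itemize}
\item[\rm (i)] $\cA$ is of weak type.
\item[\rm (ii)] For every translation bounded comb and every admissible cluster,
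  $\gamma_n^{\gX}-\gG_n\to0$ vaguely, almost surely.
\item[\rm (iii)] For $\omega=\delta_{\ZZ^d}$ and every admissible cluster that is
  a counting measure, $\gX$ has an autocorrelation along $\cA$ with positive
  probability.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives (i) $\Rightarrow$ (ii), and (ii) implies (iii)
because $\gG_n$ converges for $\omega=\delta_{\ZZ^d}$. Suppose that (i) fails.
For each $i\in\NN$, there are then a non-negative $f_i\in\ell^1(\ZZ^d)$ and a
finite set $D_i\subset\{Mf_i>1\}$ with $|D_i|>4^{i+2}\|f_i\|_1$. Put
$a_i=\lceil(2^{i+1}f_i)^{1/2}\rceil$ where $f_i>\frac12$, and $a_i=0$ elsewhere.
Then $2^{i+1}(f_i-\frac12)\le a_i^2\le2^{i+3}f_i$, so that
\begin{equation}\label{eq:ai}
   M(a_i^2)>2^i\ \text{ on }D_i\qquad\text{and}\qquad
   1\le\|a_i\|_1\le\|a_i\|_2^2\le2^{-i-1}|D_i| .
\end{equation}
Fix an integer $q>\sqrt d/r$, and let $T$ be the finite set of points of
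$q^{-1}\ZZ^d$ of norm at most $r+r'+\sqrt d$. By thickness, $z+T$ meets $A_n$
whenever $z\in F_n$. Let $\gO$ be of \emph{type} $i$, meaning
\[
   \gO=\sum_{z\in\ZZ^d}\sum_{t\in T}a_i(z)\,\delta_{z+t},
\]
with probability $1/|D_i|$, and let $\gO=0$ otherwise. By \eqref{eq:ai}, these
probabilities sum to at most $\frac12$, and $\gO$ is admissible.

If $\gO_{-u}$ is of type $i$ for some $u\in D_i$, then, for a suitable $n$,
\[
   v_n\,\gamma_n^{\gX}(\{0\})=\sum_{y\in A_n}\gX(\{y\})^2
   \,\ge\sum_{z\in F_n}a_i(u+z)^2\,>\,2^i\,v_n .
\]
For each $i$, this happens with probability at least $1-1/e$. Therefore,
$\sup_n\gamma_n^{\gX}(\{0\})=\infty$ with probability at least $1-1/e$. Changing
finitely many clusters changes $\gX$ by a finite measure and does not affect
this event, which thus has probability $1$ by Kolmogorov's zero-one law. As the
$\gamma_n^{\gX}$ are positive, they almost surely have no vague limit, and (iii)
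fails.
\end{proof}

Finally, for point sets, the assumptions on the centres cannot be relaxed either.

\begin{coro}\label{cor:centres}
Let $\gL\subset\RR^d$ be a non-empty, locally finite set,
$\omega=\sum_{x\in\gL}\delta_x$, and $\cA$ a van Hove sequence. The following are
equivalent.
\begin{itemize}
\item[\rm (i)] For every cluster with $\EE\|\gO\|_1^2<\infty$, almost surely,
  $\gX^+$ is locally finite and $\gX$ has an autocorrelation along $\cA$.
\item[\rm (ii)] The comb $\omega$ is translation bounded, and both
  $\gamma_n^\omega$ and $\rho_n$ converge.
\end{itemize}
\end{coro}

\begin{proof}
Corollary~\ref{cor:main} gives (ii) $\Rightarrow$ (i). Assume (i). If $\omega$
were not translation bounded, there would be distinct cells $Q_{z_k}$ with at
least $2^k$ points, for $k\in\NN$. Let $\gO=\delta_{-z_k}$ with probability
$2^{-k}$. The events that some point of $Q_{z_k}$ is moved by $-z_k$ are
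independent, each with probability at least $1-1/e$. So $\gX(Q_0)=\infty$ almost
surely, a contradiction. Next, $\gO=\delta_0$ shows that $\gamma_n^\omega$
converges. For $\gO=\pm\delta_0$ with a fair sign, we have $\gG_n=\rho_n\delta_0$,
so $\rho_n$ converges by Theorem~\ref{thm:main}.
\end{proof}

\section{Random centres: Stationary point processes}\label{sec:random}

Realisations of a point process are typically not translation bounded. Still,
this case can be derived from Theorem~\ref{thm:main} by discarding crowded
cells. The argument does not need the ergodicity of the cluster process. We take
$\omega=\gP$, with all weights equal to $1$, so that $\rho_n=\gP(A_n)/v_n$ and
$\gG_n$ are now random.

\begin{theorem}\label{thm:random}
Let $\gP$ be a stationary point process with density $\rho>0$ and
$\EE\,\gP(Q_0)^2<\infty$, and let the clusters be independent of $\gP$. If $\gO$
is admissible and $\cA$ is of weak type, then $\gamma_n^{\gX}-\gG_n\to0$ vaguely,
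almost surely.

Suppose moreover that $\gP$ is ergodic and that $A_n=B_n$. For admissible $\gO$,
the conclusions of Corollary~$\ref{cor:main}$ hold, with the reduced second
moment measure of $\gP$ as $\gamma_\omega$. If $\gO$ is positive and not
admissible, $\gX$ almost surely has no autocorrelation.
\end{theorem}

\begin{proof}
Let $\gO$ be admissible and $\nu=\EE|\gO|$. Conditioning on $\gP$ gives
\[
\begin{split}
   \EE\,\gX^+(Q_0)^2\,&\le\,\EE\Bigl(\int\gP(Q_0-y)\dd\nu(y)\Bigr)^{2}
   +\rho\int\EE\,|\gO|(Q_0-x)^2\dd x\\
   &\le\,(\EE\|\gO\|_1)^2\;\EE\,\gP(Q_0)^2+4^d\rho\;\EE\|\gO\|_2^2\,<\,\infty .
\end{split}
\]
By Lemma~\ref{lem:transfer}, $N(\gP)$ and $N(\gX)$ are almost surely finite. For
$K\in\NN$, let $\gP^K$ be the restriction of $\gP$ to the cells with at most $K$
points, and define $\gX^K$, $\rho_n^K$ and $\gG_n^K$ accordingly. The profiles of
$\gP-\gP^K$ and $\gX-\gX^K$ are stationary fields on $\ZZ^d$. Their values at $0$
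are dominated by $\gP(Q_0)$ and $\gX^+(Q_0)$, and almost surely tend to $0$ as
$K\to\infty$. They thus tend to $0$ in $L^2$. By Lemma~\ref{lem:transfer}, both
$N(\gP-\gP^K)$ and $N(\gX-\gX^K)$ tend to $0$ in probability.

As the profile of $\gP-\gP^K$ is integer-valued, we have
$0\le\rho_n-\rho_n^K\le(|F_n|/v_n)\,N(\gP-\gP^K)^2$. Together with
Lemma~\ref{lem:cs}, this shows that, for each $g\in\Cc$,
\[
   \sup_n\bigl|\gamma_n^{\gX}(g)-\gamma_n^{\gX^K}(g)\bigr|
   +\sup_n\bigl|\gG_n(g)-\gG_n^K(g)\bigr|\;\xrightarrow{\,K\to\infty\,}\;0
\]
in probability. Conditionally on $\gP$, Theorem~\ref{thm:main} applies to $\gP^K$
(the case $\gP^K=0$ being trivial). The first claim now follows as at the end of
the proof of that theorem.

If $\gP$ is ergodic and $A_n=B_n$, then $\rho_n\to\rho$ almost surely by the
ergodic theorem, and $\gamma_n^{\gP}$ almost surely converges to the reduced
second moment measure by \cite[Thm.~3]{BBM}. Since $N(\gP)$ and $N(\gX)$ are
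finite, the proof of Corollary~\ref{cor:main} applies unchanged.

For the last claim, keep one point of $\gP$ in each occupied cell. By
Cauchy--Schwarz, at least $\gP(A_n)^2/(|F_n|\,N(\gP)^2)$ of the cells indexed by
$F_n$ are occupied. The points kept thus form a translation bounded comb of
positive lower density. Theorem~\ref{thm:adm} applies to it, and $\gX$ dominates
its decoration.
\end{proof}

\section{Outlook}

For positive clusters on positive combs, averaged over convex sets, the range of
validity of \eqref{eq:formula} is now known exactly. Two questions are left open
by our converse results. First, Theorem~\ref{thm:log} chooses the positions of
the atoms. It shows that (L) is optimal as a condition on integer occupation
numbers, but not that (L) is necessary for each individual cluster law. A
criterion for a given law would have to take the shape of the cluster into
account. Second, our conditions involve only $|\gO|$. For signed or complex
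clusters, cancellations within a cell may permit weaker ones.

It would also be interesting to extend Proposition~\ref{prop:log} to dependent
clusters. Since only moments up to order four enter its proof, Gibbs measures
with rapidly decaying correlations are natural candidates.

\end{document}
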